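\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Solecki submeasure and densities: short proofs]{Short proofs of Banakh's theorems on the Solecki submeasure and densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{28C10; 22C05; 05D10; 43A07}
\keywords{Solecki submeasure, Haar measure, amenable group, Bohr topology, sumset}

\begin{document}
\begin{abstract}
The {\em Solecki submeasure} $\sigma(A)$ of a set $A$ in a group $G$ is the infimum, over non-empty finite sets $F\subset G$, of the largest proportion of a translate $xFy$ that lies in $A$. Banakh proved that $\max\{\lambda_*(A),\lambda(A^\bullet)\}\le\sigma(A)\le\lambda(\bar A)$ if $G$ is compact with Haar measure $\lambda$. We derive this from an averaging identity and one exchange of points between two separated sets of maximum size. The proof also answers Banakh's question on the one-sided densities of closed sets. We then give a short self-contained proof of his theorem on the sets $AA^{-1}$ and $AB$ in amenable groups of any cardinality. Here the Bohr sets come from a shortest vector in the weak closure of an orbit.
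\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This note gives simpler proofs of the two principal results of Banakh's paper \cite{Ban}. The first says that the Solecki submeasure of a compact group determines its Haar measure, through the inequalities
$$\max\{\lambda_*(A),\lambda(A^\bullet)\}\le\sigma(A)\le\lambda(\bar A).$$
We prove a stronger statement (Theorem~\ref{t:Haar}) from the invariance and regularity of $\lambda$ and the Baire Theorem. The second result (Theorem~\ref{t:amen}) extends to all amenable groups the theorems of F\o lner \cite{Fol}, Jin \cite{Jin}, Bergelson, Furstenberg and Weiss \cite{BFW}, and Beiglb\"ock, Bergelson and Fish \cite{BBF} on difference sets and sumsets. Banakh deduces it from the countable case. We prove it directly, using F\o lner's criterion of amenability and the weak compactness of balls in a Hilbert space. The two proofs are independent, and neither assumes any result of \cite{Ban}.

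\section{The Solecki densities and the Bohr topology}

Let $G$ be a group with unit $1_G$. We write $[G]^{<\w}$ for the family of its non-empty finite subsets and $P_\w(G)$ for the set of finitely supported probability measures on $G$. For $A\subset G$ put
$$
\sigma(A)=\inf_{F\in[G]^{<\w}}\max_{x,y\in G}\frac{|xFy\cap A|}{|F|},\qquad
\sigma^R(A)=\inf_{F\in[G]^{<\w}}\max_{y\in G}\frac{|Fy\cap A|}{|F|},
$$
$$\sigma_R(A)=\inf_{\mu\in P_\w(G)}\sup_{y\in G}\mu(Ay).$$
These are the {\em Solecki submeasure} and the two {\em right Solecki densities}. They are monotone and translation invariant, and $\sigma_R\le\sigma^R\le\sigma$.

By a theorem of Solecki \cite{Sol}, $\sigma(A)$ also equals $\inf_{\mu\in P_\w(G)}\sup_{x,y}\mu(xAy)$. We do not need this theorem. The latter number obviously lies between $\sigma_R(A)$ and $\sigma(A)$, so Theorem~\ref{t:Haar} covers both definitions.

The {\em Bohr topology} on $G$ is the weakest topology making all homomorphisms from $G$ to compact Hausdorff groups continuous. It is a totally bounded group topology: each non-empty Bohr open set has finitely many left translates covering $G$, and likewise finitely many right translates.

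\section{The Solecki submeasure and the Haar measure of a compact group}\label{s:Haar}

In this section $G$ is a compact Hausdorff group with Haar probability measure $\lambda$. For $A\subset G$ let $\bar A$ be the closure of $A$, let $\lambda_*(A)$ be the supremum of the measures of closed sets contained in $A$, and let $A^\bullet$ be the largest open set for which $A^\bullet\setminus A$ is meager.

Without the term $\sigma_R(A)$, the following theorem is \cite[Theorem 11.1]{Ban}. The exchange in its proof is adapted from the classical construction of the Haar measure by minimal nets, which goes back to Maak (see \cite[\S1]{MS}). There an exchange verifies the hypothesis of the Marriage Theorem. We need no matching.

\begin{theorem}\label{t:Haar} For every subset $A$ of a compact Hausdorff group $G$,
$$\max\{\lambda_*(A),\lambda(A^\bullet)\}\le\sigma_R(A)\le\sigma(A)\le\lambda(\bar A).$$
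\end{theorem}

\begin{proof} For a Borel set $B\subset G$ and a probability measure $\mu$ with finite support $F$ we have
\begin{equation}\label{eq:av}
\int_G\mu(Bz^{-1})\,d\lambda(z)=\sum_{f\in F}\mu(\{f\})\,\lambda(f^{-1}B)=\lambda(B).
\end{equation}

{\em The lower bounds.} Fix such a measure $\mu$. Applying (\ref{eq:av}) to closed sets $B\subset A$ gives $\sup_y\mu(Ay)\ge\lambda_*(A)$. Applying it to $A^\bullet$ gives a point $z$ for which $E=\{f\in F:fz\in A^\bullet\}$ has $\mu(E)\ge\lambda(A^\bullet)$. The open set $\bigcap_{f\in E}f^{-1}A^\bullet$ contains $z$. By the Baire Theorem it has a point $y$ outside the meager set $E^{-1}(A^\bullet\setminus A)$. Then $Ey\subset A$, so $\mu(Ay^{-1})\ge\lambda(A^\bullet)$.
\smallskip

{\em The upper bound.} As $\lambda$ is regular, it is enough to show that $\sigma(A)\le\lambda(O)$ for each open set $O\supset\bar A$. Let $Z$ consist of all conjugates of the elements $ua^{-1}$ and $au^{-1}$, where $u\in G\setminus O$ and $a\in\bar A$. This set is compact and misses $1_G$. Call $F\subset G$ {\em separated} if $uv^{-1}\in Z$ for all distinct $u,v\in F$. Every translate $xFy$ of a separated set is separated.

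Take a neighborhood $W$ of $1_G$ with $WW^{-1}\cap Z=\emptyset$. Finitely many sets $Wg$ cover $G$, and a separated set has at most one point in each of them. So there is a finite separated set $F\ne\emptyset$ of maximum size. For any $x,y,z\in G$ the disjoint union
$$(xFy\cap A)\cup(Fz\setminus O)$$
is separated by the definition of $Z$. Hence it has at most $|F|$ points, which means that
$$|xFy\cap A|\le|Fz\cap O|.$$
Integrating over $z$ and using (\ref{eq:av}) for the uniform measure on $F$, we get $|xFy\cap A|\le|F|\,\lambda(O)$ for all $x,y$. Thus $\sigma(A)\le\lambda(O)$.
\end{proof}

Banakh \cite[\S11]{Ban} asked whether the submeasure
$$\hat\sigma_R(A)=\sup_{B\subset G}\big(\sigma_R(A\cup B)-\sigma_R(B)\big)$$
agrees with $\lambda$ on closed sets. The one-sided lower bound settles this.

\begin{corollary} If $A\subset G$ is closed, then $\sigma_R(A)=\hat\sigma_R(A)=\sigma^R(A)=\sigma(A)=\lambda(A)$.
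\end{corollary}

\begin{proof} Only the inequalities $\sigma_R\le\hat\sigma_R\le\sigma$, noted in \cite{Ban}, remain to be checked. For the first take $B=\emptyset$. For the second, observe that the convolution of $\mu,\nu\in P_\w(G)$ satisfies
$$\sup_y\,(\mu*\nu)\big((A\cup B)y\big)\le\sup_{x,y}\nu(xAy)+\sup_y\mu(By),$$
whence $\sigma_R(A\cup B)\le\sigma(A)+\sigma_R(B)$.
\end{proof}

\section{Invariant measures on amenable groups}

From now on a {\em measure} on a set is a finitely additive probability measure defined on all its subsets. In this section we recall how $\sigma^R$ is related to invariant measures.

A set $K\in[G]^{<\w}$ is {\em $(F,\e)$-invariant} if $|xK\triangle K|<\e|K|$ for all $x\in F$. Right translates of such a set are again $(F,\e)$-invariant. F\o lner's criterion \cite[4.10]{Pat} says that $G$ is amenable exactly when such sets exist for all pairs $(F,\e)$ in $I=[G]^{<\w}\times(0,1)$. A choice of an $i$-invariant set $K_i$ for each $i\in I$ will be called a {\em F\o lner net}. The {\em upper Banach density} $d^*(A)$ is the supremum of the numbers $\inf_i|K_i\cap A|/|K_i|$ over all F\o lner nets.

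Direct $I$ by increasing $F$ and decreasing $\e$, and fix an ultrafilter on $I$ containing all tails. The symbol $\lim_i$ and the words ``almost all $i$'' refer to this ultrafilter. The next fact is known; see \cite[\S\S3,\,5]{Ban}.

\begin{proposition}\label{p:mean} If $G$ is amenable and $A\subset G$, then $\sigma^R(A)=d^*(A)=\max_m m(A)$, where $m$ runs over the left-invariant measures on $G$. In particular, $\sigma^R$ is subadditive.
\end{proposition}

\begin{proof} Translating the members of a F\o lner net on the right, we can achieve $|K_i\cap A|\ge\sigma^R(A)|K_i|$. So $\sigma^R(A)\le d^*(A)$. Next, choose a F\o lner net with $|K_i\cap A|\ge(d^*(A)-\e)|K_i|$ for $i=(F,\e)$. Then $m(S)=\lim_i|K_i\cap S|/|K_i|$ is a left-invariant measure with $d^*(A)\le m(A)$. Finally, every left-invariant measure $m$ satisfies $m(A)=\int_G\frac{|Fy\cap A|}{|F|}\,dm(y)$ for all $F\in[G]^{<\w}$, so $m(A)\le\sigma^R(A)$.
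\end{proof}

\section{Almost periodic vectors and Bohr open sets}

In this section $G$ is an arbitrary group. Suppose that $G$ acts by linear isometries on a real Hilbert space $H$. A vector is {\em almost periodic} if its orbit is totally bounded in norm. Such vectors form a closed invariant subspace $H_0$, and $H_0^\perp$ is invariant too.

The splitting $H=H_0\oplus H_0^\perp$ and the following lemma belong to the classical theory of Godement, Jacobs, de Leeuw and Glicksberg \cite{God}, \cite{dLG}. The usual proofs employ compact operators or idempotents in compact semigroups (see \cite{Ber}). It is enough to minimize the norm, an observation which may well be folklore.

\begin{lemma}\label{l:min} The weak closure of every orbit in $H$ contains an almost periodic vector.
\end{lemma}

\begin{proof} This closure is weakly compact and invariant. The norm is weakly lower semicontinuous, so it attains its minimum $\rho$ there, on a non-empty weakly compact invariant set $M$. For $u,v\in M$ we have $\|u-v\|^2=2\rho^2-2\la u,v\ra$. Hence the weak and norm topologies agree on $M$. So $M$ is norm compact, and $M\subset H_0$.
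\end{proof}

We deduce a form of F\o lner's theorem \cite{Fol}. For an amenable group acting on itself, versions of it were proved in \cite{BBF} (the countable case), \cite[\S15]{Ban} and \cite{Con}. Conant \cite[\S4.5]{Con} also reports an unpublished version for unitary representations of arbitrary groups, obtained by Griesmer from the theory of positive definite functions. We have not seen that work, and we claim no novelty for the statement.

\begin{theorem}\label{t:ret} Let a group $G$ act on a set $X$ preserving a measure $m$. If $C\subset X$ and $0\le\e<m(C)^2$, then there is a Bohr open set $U\ni1_G$ such that $N=\{x\in U:m(C\cap xC)\le\e\}$ has $\sigma^R(N)=0$.
\end{theorem}

\begin{proof} Let $H$ be the Hilbert space obtained from the bounded real functions on $X$, with $\la u,v\ra=\int uv\,dm$, by factoring out the null vectors and completing. Write the characteristic function of $C$ as $p+r$ with $p\in H_0$ and $r\in H_0^\perp$. Then $\|r\|\le1$ and
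$$m(C\cap xC)=\la p,xp\ra+\la r,xr\ra.$$
The constant function $\mathbf 1$ is a unit vector in $H_0$, so $\|p\|\ge\la p,\mathbf 1\ra=m(C)$. Choose $\delta>0$ with $\e+\delta<m(C)^2$. Then
$$U=\{x\in G:\la p,xp\ra>\e+\delta\}$$
contains $1_G$. It is Bohr open, being the preimage of an open subset of the compact group of isometries of the compact metric space $\overline{Gp}$.

Each $x\in N$ satisfies $\la r,xr\ra<-\delta$, so we may assume that $r\ne0$. The weak closure of $Gr$ lies in $H_0^\perp$, and therefore contains $0$ by Lemma~\ref{l:min}. So for any integer $n>\|r\|^{-2}$ we can choose successively $g_1,\dots,g_n\in G$ with $\la g_jr,g_kr\ra<1/n$ for $j\ne k$. These elements are distinct, since $\|r\|^2>1/n$. Given $y\in G$, let $J=\{j:g_j^{-1}y\in N\}$. Then
$$\delta|J|\le-\Big\la\sum_{j\in J}g_jr,\,yr\Big\ra\le\Big\|\sum_{j\in J}g_jr\Big\|\le\sqrt{2n}.$$
The set $F=\{g_1^{-1},\dots,g_n^{-1}\}$ thus shows that $\sigma^R(N)\le\delta^{-1}\sqrt{2/n}$. Let $n\to\infty$.
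\end{proof}

\section{Difference sets and sumsets in amenable groups}

In this section we obtain Banakh's second theorem by applying Theorem~\ref{t:ret} twice, with $X=G$ and with $X=G\times G$.

The idea of finding a difference set inside a sumset comes from \cite{BBF} and Beiglb\"ock \cite{Bei}. Our set $C$ is an ultrafilter version of the internal set used by Di Nasso and Lupini \cite{DL} in their proof of Jin's theorem. The packing argument for (1) is classical. The passage from (4) to (3), and the choice of $V$ by the pigeonhole principle, follow \cite{Ban}.

\begin{theorem}[Banakh]\label{t:amen} Let $A,B$ be subsets of an amenable group $G$ with $\alpha=\sigma^R(A)>0$ and $\beta=\sigma^R(B)>0$.
\begin{enumerate}
\item $G=FAA^{-1}$ for some set $F$ with $|F|\le1/\alpha$.
\item $AA^{-1}BB^{-1}$ and $ABB^{-1}A^{-1}$ are Bohr neighborhoods of $1_G$.
\item $B^{-1}AA^{-1}$ has non-empty Bohr interior.
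\item If $0\le\e<\alpha^2$, there are a Bohr open set $U\ni1_G$ and a set $N$ with $\sigma^R(N)=0$ such that
$$U\setminus N\subset\{x\in G:\sigma^R(A\cap xA)>\e\}\subset AA^{-1}.$$
\item $AB\supset V\cap T$ for a non-empty Bohr open set $V$ and a set $T$ with $\sigma^R(T)=1$. Moreover, $AB$ contains a right translate of every finite subset of some Bohr open set $W\ni1_G$.
\end{enumerate}
\end{theorem}

\begin{proof} Proposition~\ref{p:mean} gives a left-invariant measure $m\le\sigma^R$ with $m(A)=\alpha$.
\smallskip

{\em Difference sets.} A disjoint family $(fA)_{f\in F}$ has at most $1/\alpha$ members. If it is maximal, every set $gA$ meets $FA$, which gives (1). Statement (4) follows from Theorem~\ref{t:ret} with $X=G$ and $C=A$.

Take $U$ and $N$ from (4), and a Bohr open set $W=W^{-1}\ni1_G$ with $WW\subset U$. Finitely many sets $Wy$ cover $G$, so by subadditivity one of the sets $E=B\cap Wy$ has $\sigma^R(E)>0$. For $g\in y^{-1}W$ the set $Eg$ lies in $U$ and cannot lie in $N$, so it meets $AA^{-1}$. Thus $y^{-1}W\subset B^{-1}AA^{-1}$, which is (3). For any $b\in E$ we get $1_G\in by^{-1}W\subset BB^{-1}AA^{-1}$. Taking inverses proves the first half of (2).
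\smallskip

{\em Sumsets.} Use the definition of $\sigma^R$ twice. First translate the members of a F\o lner net on the right so that $A_i=K_i\cap A$ has $|A_i|\ge\alpha|K_i|$. Then choose $z_i\in G$ with $|A_i^{-1}z_i\cap B|\ge\beta|A_i|$. Let $G$ act on $X=G\times G$ by $x(g,z)=(xg,z)$, and put
$$\nu(S)=\lim_i\frac{|S\cap(K_i\times\{z_i\})|}{|K_i|},\qquad C=\{(g,z):g\in A,\ g^{-1}z\in B\}.$$
Then $\nu$ is an invariant measure and $\nu(C)\ge\alpha\beta$. If $(g,z)\in C\cap xC$, then $xz=g\cdot(x^{-1}g)^{-1}z\in AB$. So $\nu(C\cap xC)>0$ implies that $xz_i\in AB$ for almost all $i$. Theorem~\ref{t:ret} with $\e=0$ now gives a new Bohr open set $U\ni1_G$ and a new set $N$ with $\sigma^R(N)=0$ such that
\begin{equation}\label{eq:z}
\text{each $x\in U\setminus N$ satisfies $xz_i\in AB$ for almost all $i$.}
\end{equation}

Again take a Bohr open set $W=W^{-1}\ni1_G$ with $WW\subset U$. By total boundedness, $m(W)>0$, and some right translate $V$ of $W$ contains $z_i$ for almost all $i$. Put $T=AB\cup(G\setminus V)$, so that $V\cap T\subset AB$.

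Let $F\in[G]^{<\w}$. As $m(F^{-1}N)=0$, there is $g\in W$ with $Fg\cap N=\emptyset$. By (\ref{eq:z}) there is an index $i$ with
$$z_i\in V\quad\text{and}\quad(Fg\cap U)z_i\subset AB.$$
If $x\in Fg$ and $xz_i\in V$, then $x\in VV^{-1}=WW\subset U$, and hence $xz_i\in AB$. Therefore $Fgz_i\subset T$, which shows that $\sigma^R(T)=1$. If in addition $F\subset W$, then $Fg\subset U$, and so $Fgz_i\subset AB$. This proves (5). Taking $F=\{1_G,w\}$ for $w\in W$, we obtain $W\subset AB(AB)^{-1}$, the second half of (2).
\end{proof}

\section{Concluding remarks}

\begin{remark} The proof of the Haar measure inequalities in \cite[\S\S10--11]{Ban}, which reappears in the lecture notes \cite{Ban2}, first approximates $\lambda$ by finitely supported measures in the space of regular Borel measures. It passes to sets with null boundary by subadditivity, to closed sets by a second compactness argument and Urysohn functions, and then to $A^\bullet$. Solecki's theorem connects finitely supported measures with finite sets. Of these steps, Section~\ref{s:Haar} keeps only the Baire category argument. The identity (\ref{eq:av}) makes the lower bounds independent of the upper one, and the exchange produces the required finite set directly.
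\end{remark}

\begin{remark} In \cite[\S\S15--16]{Ban}, statements (4) and (5) of Theorem~\ref{t:amen} are lifted by means of stationary families of countable subgroups from the results of \cite{BBF}, which rest on ergodic theory. Conant's later proof of (4) in \cite{Con} needs no countability, but it relies on Grothendieck's double limit criterion and on the Ellis--Nerurkar theory of weakly almost periodic flows. Here Lemma~\ref{l:min} and the Cauchy--Schwarz inequality take the place of these tools. For (5), the step of \cite{BBF} that depends on countability is the construction of a suitable set $C$ inside $G$ (see \cite[\S4.3]{Con}). That step is no longer needed, because Theorem~\ref{t:ret} allows $C$ to lie in any set on which $G$ acts with an invariant measure.
\end{remark}

\end{document}
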